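\documentclass[a4paper,10pt]{article}
\usepackage[top=3cm, bottom=2.7cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\deq}{\mathrel{\mathop:}=}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\caQ}{\mathcal{Q}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\lone}{\mathbf{1}}
\newcommand{\Op}{O_{\p}}
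\newcommand{\op}{o_{\p}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
\large\bf Extremal eigenvalues of sample covariance matrices with arbitrary population:\\
rigidity and the critical window
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
We study the largest eigenvalues of $\caQ=\Sigma^{1/2}XX^*\Sigma^{1/2}$, where $X$ is a real $M\times N$ matrix with independent entries and $M=O(N)$. Under a fourth moment condition, we locate them for every positive semidefinite $\Sigma$, with no assumption on its spectrum or eigenvectors. The error is explicit, has no logarithmic factor, and ranges from the Tracy--Widom scale $N^{-2/3}$ to the outlier scale $N^{-1/2}$. When the eigenvalues of $\Sigma$ are i.i.d.\ with edge exponent $b>1$, Kwak, Lee and Park found Weibull fluctuations for $N/M$ above a threshold $d_+$ and Gaussian fluctuations below it. We complete this phase diagram. At the threshold the limit is Gaussian. In a shrinking window above it, the limit is a Gaussian--Weibull convolution if $b<3$, a law with an atom if $b>3$, and the convolution of the latter with a Gaussian if $b=3$. These limit theorems hold for arbitrary eigenvectors of $\Sigma$, and for i.i.d.\ entries they hold if and only if $s^4\,\p(\sqrt N|x_{11}|>s)\to0$.
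\end{abstract}

\textit{AMS Subject Classification (2020)}: 60B20, 62H10, 60G70

\section{Introduction}

Principal component analysis infers the top of the spectrum of a population covariance matrix $\Sigma$ from that of a sample covariance matrix. When the dimension $M$ is comparable to the number of samples $N$, the two spectra differ, and one needs to know where the largest sample eigenvalues lie and which features of $\Sigma$ drive their fluctuations. We study these questions for
\begin{equation}\label{model}
\caQ=\Sigma^{1/2}XX^*\Sigma^{1/2},
\end{equation}
where the $M\times N$ matrix $X$ has independent centered real entries of variance $1/N$. We write $d=N/M$.

The global spectrum of $\caQ$ follows the deformed Marchenko--Pastur law~\cite{MP}. Its right edge is called regular if a quantitative condition of El Karoui~\cite{EK} holds, which forces a square-root decay of the density. At a regular edge, rigidity and Tracy--Widom fluctuations are known in great generality~\cite{BPZ,LS2,KY,DY}, most recently for non-linear data~\cite{MFM}. Finitely many spikes are also well understood~\cite{BBP,BKYY}.

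Kwak, Lee and Park~\cite{KLP} treated an edge that is not regular. Their main example has i.i.d.\ population eigenvalues, with a density that vanishes like $(1-t)^b$, $b>1$, at its right endpoint. They found a threshold $d_+$ such that the largest eigenvalue of $\caQ$ has Weibull fluctuations of order $M^{-1/(b+1)}$ for fixed $d>d_+$, and Gaussian fluctuations of order $M^{-1/2}$ for fixed $d<d_+$. They assume that all moments of the entries are bounded, and that $\Sigma$ is diagonal unless $X$ is Gaussian. For deterministic $\Sigma$ they need a list of spacing and stability conditions. To our knowledge, the behavior at and near $d=d_+$ has remained open.

\vskip5pt
\textbf{Main contribution}

We remove the assumptions on $\Sigma$ from the location problem, and then determine the fluctuations of the i.i.d.\ model in every regime.
\begin{itemize}
\item For every deterministic $\Sigma\ge0$ and fixed $k$, the $k$-th largest eigenvalue of $\caQ$ is $L_k+\Op(\theta_k)$ for explicit $L_k$ and $\theta_k$ (Theorem~\ref{thm:rigidity}). For i.i.d.\ entries a finite fourth moment is enough. Neither the scale nor the moment condition can be improved in general.
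\item For i.i.d.\ population eigenvalues, a single expansion describes the largest eigenvalues for all $b>-1$ and all $d$, which may depend on $M$ (Theorem~\ref{thm:expansion}). It gives the limit law at $d=d_+$ and across the critical window, whose width and shape change at $b=3$ (Theorem~\ref{thm:phase}).
\item These limit laws, including the two found in~\cite{KLP}, hold for non-diagonal $\Sigma$ and non-Gaussian $X$, under a tail condition that is also necessary (Theorem~\ref{thm:necessity}).
\end{itemize}

\vskip5pt
\textbf{Main idea of the proof}

We first pass from $\caQ$ to the matrix $XX^*-L_k\Sigma^{-1}$. This is a deterministic matrix plus a sum of independent isotropic rank-one terms, so the eigenvectors of $\Sigma$ play no role.

We then add the columns of $X$ one at a time, and move a real spectral parameter so that the trace of the resolvent $G$ is nearly a martingale. The traces of $G$, $G^2$ and $G^3$ obey a closed system of difference equations, up to errors governed by $\|G\|$. The bound $\|G\|\le(\Tr G^3)^{1/3}$ turns out to control these errors exactly down to the scale $\theta_k$. Positivity of $G$ then bounds the eigenvalues from above, and the ratio $\Tr G^2/\Tr G^3$ bounds them from below. No local law is used.

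Finally, for i.i.d.\ population eigenvalues, $L_k$ is the minimum of a random convex function over a half-line with a random endpoint. The fluctuation of the function gives a Gaussian term, and that of the endpoint gives an extreme value term. The critical window is where they compete.

\vskip5pt
\textbf{Related works}

The Weibull--Gaussian transition was discovered by Lee and Schnelli~\cite{LS1} for deformed Wigner matrices. Ding, Xie, Yu and Zhou~\cite{DXYZ} extended the results of~\cite{KLP} to separable and elliptical models with i.i.d.\ diagonal weights, and included the exponents $-1<b\le1$; see also Xie~\cite{Xie}. Both papers assume all moments. The remarks after Theorem~3.3 of~\cite{DXYZ} predict a transition between the Gaussian and Weibull laws in the critical case. Theorem~\ref{thm:phase} identifies it for the model~\eqref{model}; we do not treat the separable model. The matrix concentration inequalities of~\cite{BCSH} need no regularity of the edge, but their error terms are much larger than $N^{-1/2}$ here.

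Rank-one updates with a moving barrier are due to Batson, Spielman and Srivastava~\cite{BSS}. Srivastava and Vershynin~\cite{SV} applied them to sample covariance matrices, and Chafa\"{\i} and Tikhomirov~\cite{CT} refined the method to find the edges up to $o(1)$ when $\Sigma=I$. Our argument builds on this idea. It is also a discrete version of the method of characteristics for Dyson Brownian motion; see e.g.~\cite{vSW,AH}. Our tail condition is the one found for Tracy--Widom limits in~\cite{LY,DY}.

\vskip5pt
\textbf{Organization of the paper}

Section~\ref{sec:results} contains the statements and Section~\ref{sec:prelim} the basic tools. Section~\ref{sec:main} derives the theorems from Proposition~\ref{prop:key}, which is proved in Section~\ref{sec:location}. The effect of adding one column is computed in Section~\ref{sec:update}. Appendix~\ref{app} contains two lemmas on i.i.d.\ populations.

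\section{Definition and Results}\label{sec:results}

\subsection{Definition of the model}

\begin{definition}[Sample covariance matrix with arbitrary population]\label{def:model}
Fix $d_0>0$ and let $d\deq N/M\ge d_0$. Let $X=(x_{ia})$ be a real $M\times N$ matrix with independent entries such that $\E x_{ia}=0$ and $\E x_{ia}^2=1/N$. Let $\Sigma$ be a real positive semidefinite $M\times M$ matrix, independent of $X$, with eigenvalues $\sigma_1\ge\dots\ge\sigma_M$. The eigenvalues of the matrix $\caQ$ in~\eqref{model} are denoted by $\lambda_1\ge\dots\ge\lambda_M$.
\end{definition}

The law of $X$ enters the estimates only through
\begin{equation}
\mu\deq\max_{i,a}N^2\,\E x_{ia}^4,\qquad
\tau(s)\deq\max_{i,a}\,\sup_{r\ge s}\,r^4\,\p\big(\sqrt N|x_{ia}|>r\big).
\end{equation}
Note that $\mu\ge1$ and $\tau(s)\le\mu$.

\begin{definition}[Location and scale]\label{def:Lk}
Suppose that $\sigma_k>0$. Put $\sigma_\alpha^{[k]}\deq\min\{\sigma_\alpha,\sigma_k\}$ and
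\begin{equation}
f_k(w)\deq w+\frac1N\sum_{\alpha=1}^M\frac{w\sigma_\alpha^{[k]}}{w-\sigma_\alpha^{[k]}},\qquad w>\sigma_k.
\end{equation}
This function is strictly convex and has a unique minimizer $w_k$. We set
\begin{equation}
L_k\deq f_k(w_k),\qquad y_\alpha\deq\frac{\sigma_\alpha^{[k]}}{w_k-\sigma_\alpha^{[k]}},\qquad
\theta_k\deq\frac{\sigma_k}{N}\Big(\sum_{\alpha=1}^My_\alpha^3\Big)^{1/3}.
\end{equation}
\end{definition}

By~\cite{SC}, $L_k$ is the right edge of the deformed Marchenko--Pastur law with population $(\sigma_\alpha^{[k]})$. The equation $f_k'(w_k)=0$ reads $\sum_\alpha y_\alpha^2=N$, and therefore
\begin{equation}\label{theta range}
\sigma_kN^{-1/2}M^{-1/6}\le\theta_k\le\sigma_kN^{-1/2}\big(y_1^2/N\big)^{1/6}\le\sigma_kN^{-1/2}.
\end{equation}

\subsection{Assumptions on $\Sigma$}

Theorem~\ref{thm:rigidity} needs no assumption on $\Sigma$. The limit theorems concern the following model, which includes the Jacobi measures of~\cite{KLP}.

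\begin{assump}\label{assump}
We have $N=N(M)$ and $d\to d_\infty\in(0,\infty)$ as $M\to\infty$. The eigenvalues of $\Sigma$ are the order statistics of $M$ independent samples from a fixed probability measure $\nu$ on $[0,1]$ such that
\begin{equation}\label{nu tail}
\nu([1-s,1])=\Big(\frac{c_\nu}{b+1}+o(1)\Big)s^{b+1}\qquad(s\downarrow0)
\end{equation}
for some $b>-1$ and $c_\nu>0$. The eigenvectors of $\Sigma$ are arbitrary.
\end{assump}

Under this assumption, let
\begin{equation}
F(w)\deq w+\frac1d\int\frac{wt}{w-t}\,\dd\nu(t),\qquad
d_+\deq\int\frac{t^2\,\dd\nu(t)}{(1-t)^2},\qquad
\delta\deq\max\Big\{1-\frac{d_+}{d},\,0\Big\}.
\end{equation}
The threshold $d_+$ is finite exactly when $b>1$. Let $w_+$ be the minimizer of $F$ on $[1,\infty)$, so that $w_+=1$ exactly when $d\ge d_+$. Then $L_+\deq F(w_+)$ is the right edge of the deformed Marchenko--Pastur law with population $\nu$. Here $d$ is the actual ratio $N/M$, not its limit.

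The two sources of fluctuation are described by
\begin{equation}\label{zeta psi}
\zeta_M\deq\sqrt M\big(f_1(w_+)-F(w_+)\big),\qquad
\psi(y)\deq\sup_{0\le x\le y}\Big(\delta x-\sum_{2\le j<b}\gamma_jx^j\Big),
\end{equation}
where $\gamma_j\deq d^{-1}\int t^2(1-t)^{-j-1}\dd\nu(t)$, which is finite for integers $1\le j<b$. The variable $\zeta_M$ is a normalized sum of centered i.i.d.\ terms. Its variance tends to
\begin{equation}
v^2\deq\lim_{M\to\infty}d^{-2}\Var_{t\sim\nu}\Big(\frac{w_+t}{w_+-t}\Big)\in(0,\infty).
\end{equation}
Finally, we set
\begin{equation}
\kappa_0\deq M^{-1/(b+1)},\qquad
\delta_0\deq\begin{cases}M^{-1/2}\kappa_0^{-1}&\text{if }b\le3,\\ \kappa_0&\text{if }b\ge3.\end{cases}
\end{equation}
For $b>1$, $\delta_0$ will be the width of the critical window.

\subsection{Main results}

Our first result locates the largest eigenvalues for every population.

\begin{theorem}\label{thm:rigidity}
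Let $k\ge1$. There is a constant $C=C(k,d_0)$ such that, for every $\caQ$ as in Definition~\ref{def:model} with $\Sigma$ deterministic and $\sigma_k>0$, and for every $K\ge1$,
\begin{equation}\label{rigidity}
\p\big(|\lambda_k-L_k|>K\theta_k\big)\le C\mu^2\big(K^{-1/30}+N^{-1/5}\big)+C\tau(N^{1/10}).
\end{equation}
In particular, if the variables $\sqrt Nx_{ia}$ have a fixed law with finite fourth moment, then $\lambda_k=L_k+\Op(\theta_k)$ as $N\to\infty$, uniformly in $\Sigma$.
\end{theorem}

\begin{remark}
At a regular edge $\theta_1$ is of order $N^{-2/3}$, the scale of the Tracy--Widom limit. At the other extreme, let $\Sigma=\mathrm{diag}(1,0,\dots,0)$. Then $\lambda_1=\sum_ax_{1a}^2$, $L_1=(1+N^{-1/2})^2$ and $\theta_1=N^{-1/2}$. For i.i.d.\ entries, the central limit theorem and its converse show that $\theta_1$ is again the right scale, and that tightness fails if the fourth moment is infinite. We have not optimized the exponents on the right side of~\eqref{rigidity}, and we do not identify the limit law of $(\lambda_k-L_k)/\theta_k$ for general $\Sigma$.
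\end{remark}

In the supercritical case, the location has a closed form. One inequality takes the place of the conditions on deterministic populations in~\cite{KLP}, and the error loses no power of $N$.

\begin{corollary}\label{cor}
In Theorem~\ref{thm:rigidity}, suppose that $N^{-1}\sum_{\alpha>k}\sigma_\alpha^2(\sigma_k-\sigma_\alpha)^{-2}\le1$. Then~\eqref{rigidity} also holds with $L_k$ and $\theta_k$ replaced by
\[
\sigma_k\Big(1+\frac1N\sum_{\alpha>k}\frac{\sigma_\alpha}{\sigma_k-\sigma_\alpha}\Big)\qquad\text{and}\qquad\sigma_kN^{-1/2}.
\]
\end{corollary}

For the i.i.d.\ model we only need the tail condition
\begin{equation}\label{tail}
\lim_{s\to\infty}\,\sup_M\,\tau(s)=0,
\end{equation}
which allows infinite fourth moments. Our second result holds on both sides of the threshold and at it.

\begin{theorem}\label{thm:expansion}
Suppose that Assumption~\ref{assump} and~\eqref{tail} hold. For every fixed $k$,
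\begin{equation}\label{expansion}
\lambda_k=L_++M^{-1/2}\zeta_M-\psi(1-\sigma_k)+\caR_k,
\end{equation}
where $\caR_k=\Op(M^{-1/2+\epsilon})$ for every $\epsilon>0$. If $\mu$ is bounded, then $\caR_k=\Op(M^{-1/2})$. If $\delta\le M^{-c}$ for some $c>0$, then $\caR_k=\op(M^{-1/2})$, whether or not $\mu$ is bounded.
\end{theorem}

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity $c_\nu x^b\,\dd x$. Thus $\Gamma_1$ has the Weibull law $\p(\Gamma_1>s)=\exp(-c_\nu s^{b+1}/(b+1))$. Let $\caN$ be a centered Gaussian variable of variance $v^2$, independent of this process.

\begin{theorem}[Phase diagram]\label{thm:phase}
Suppose that Assumption~\ref{assump} and~\eqref{tail} hold. The following limits hold in distribution, jointly for any finite set of indices $k$.
\begin{enumerate}
\item[(1)] \emph{Gaussian phase.} Suppose that $\delta/\delta_0\to0$. This includes the cases $b\le1$, $d<d_+$ and $d=d_+$. Put $L_+'\deq L_+$ if $b\le3$, and $L_+'\deq L_+-\psi(\infty)$ if $b>3$, so that $L_+'=L_+$ whenever $d\le d_+$. Then
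\[
\sqrt M(\lambda_k-L_+')\to\caN.
\]
\item[(2)] \emph{Critical window.} Suppose that $\delta/\delta_0\to t\in(0,\infty)$. For $b\ge3$, let $\Psi_t(y)\deq\max_{0\le x\le y}(tx-\gamma_2x^2)$, with $\gamma_2$ evaluated at $d=d_+$. Then
\begin{align*}
\sqrt M(\lambda_k-L_+)&\to\caN-t\,\Gamma_k&&\text{if }1<b<3,\\
\sqrt M(\lambda_k-L_+)&\to\caN-\Psi_t(\Gamma_k)&&\text{if }b=3,\\
M^{2/(b+1)}(\lambda_k-L_+)&\to-\Psi_t(\Gamma_k)&&\text{if }b>3.
\end{align*}
\item[(3)] \emph{Weibull phase.} Suppose that $\delta/\delta_0\to\infty$. Then
\[
\delta^{-1}M^{1/(b+1)}(L_+-\lambda_k)\to\Gamma_k.
\]
\end{enumerate}
\end{theorem}

Every sequence $N(M)$ has a subsequence that falls into one of these cases. For fixed $d>d_+$, part~(3) is the Weibull limit of~\cite{KLP}. The law of $\Psi_t(\Gamma_k)$ has an atom of mass $\p(\Gamma_k\ge t/(2\gamma_2))$ at $t^2/(4\gamma_2)$. Since $\psi(\infty)$ is of order $\delta^2$ in part~(1), the change of centering there is needed when $M^{-1/4}\ll\delta\ll\kappa_0$.

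Our last result shows that~\eqref{tail} cannot be weakened.

\begin{theorem}\label{thm:necessity}
Suppose that Assumption~\ref{assump} holds, and that the variables $\sqrt Nx_{ia}$ have a fixed law for which~\eqref{tail} fails. Then $\limsup_{M\to\infty}\p(\lambda_1>K)>0$ for every $K$. In particular, none of the limits in Theorem~\ref{thm:phase} holds for $k=1$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We write $\lambda_j(H)$ for the $j$-th largest eigenvalue of a symmetric matrix $H$. The symbols $\Op$ and $\op$ refer to boundedness and convergence to zero in probability. Constants $C,c>0$, including those implicit in $O(\cdot)$ and $\asymp$, depend only on $k$ and $d_0$. In arguments that use Assumption~\ref{assump}, they may depend on the whole model, but not on $M$.

Theorem~\ref{thm:rigidity} and the propositions leading to it are trivial if $\mu=\infty$ or if $N$ is bounded. In their proofs we therefore take $\mu$ finite and $N$ larger than a constant. We fix
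\begin{equation}
c_0\deq\frac{1}{2+2d_0^{-1/2}},\qquad
\phi(q)\deq\begin{cases}(1-q)^{-1}&\text{if }0\le q\le1-c_0/2,\\0&\text{if }q>1-c_0/2.\end{cases}
\end{equation}

\subsection{Additive form of $\caQ$}\label{sec:additive}

Suppose that $\Sigma$ is invertible and $\sigma_1=\dots=\sigma_k=1$. Put
\[
a_*\deq\frac{L_k}{w_k}=1+\frac1N\sum_\alpha y_\alpha,\qquad R\deq(L_k\Sigma^{-1}-a_*)^{-1}.
\]
The eigenvalues of $R$ are $y_\alpha/a_*$. From $\sum_\alpha y_\alpha^2=N$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{R conditions}
R>0,\qquad\frac1N\Tr R=1-\frac1{a_*},\qquad\frac1N\Tr R^2=\frac1{a_*^2},\qquad1\le a_*\le\frac1{2c_0}.
\end{equation}
We define
\begin{equation}\label{H}
H\deq XX^*-R^{-1}-a_*,\qquad\theta\deq N^{-1}(\Tr R^3)^{1/3}.
\end{equation}
Then $\theta\le\theta_k$ and $\caQ-L_k=\Sigma^{1/2}H\Sigma^{1/2}$. By Ostrowski's theorem~\cite[Theorem~4.5.9]{HJ}, $\lambda_j(\Sigma^{1/2}H\Sigma^{1/2})$ is $\lambda_j(H)$ times a number in $[\sigma_M,\sigma_1]$. Hence
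\begin{equation}\label{ostrowski}
|\lambda_j-L_k|\le|\lambda_j(H)|\qquad(1\le j\le M).
\end{equation}

\subsection{Concentration estimates}

Let $(\mathcal F_n)$ be a filtration, and let $\E_n$ and $\Var_n$ be the conditional mean and variance. Suppose that $D_n$ is $\mathcal F_{n+1}$-measurable, with $|\E_nD_n|\le s_n$ and $\Var_nD_n\le t_n$ for deterministic $s_n,t_n$. Doob's inequality gives
\begin{equation}\label{doob}
\E\max_{n'\le n}\Big|\sum_{j<n'}D_j\Big|\le\sum_{j<n}s_j+2\Big(\sum_{j<n}t_j\Big)^{1/2}.
\end{equation}

The next lemma contains all that we need about a single column.

\begin{lemma}\label{lem:quadratic}
Let $x$ be a column of $X$, and let $A,P\ge0$ be deterministic with $g\deq N^{-1}\Tr A\le1-c_0$. Put $q\deq x^*Ax$ and $\Theta\deq N^{-2}\Tr A^2$. For $p\in\{1,2,3\}$,
\begin{gather}
\Var(x^*Px)\le2\mu N^{-2}\Tr P^2,\qquad\E(x^*Px)^2\le3\mu(N^{-1}\Tr P)^2,\label{q1}\\
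\big|\E\phi(q)^p-(1-g)^{-p}\big|\le C\mu\Theta,\label{q2}\\
\Big|\E\big[\phi(q)^p\,x^*Px\big]-\frac{\Tr P}{N(1-g)^p}\Big|\le C\mu^2\Big(\frac{\Tr PA+\sum_iP_{ii}A_{ii}}{N^2}+\frac{\Theta\Tr P}{N}\Big),\label{q3}\\
\p(q>1-c_0/2)\le C\mu^2\Theta^2+C\sum_i\E\min\{A_{ii}x_i^2,1\}^4.\label{q4}
\end{gather}
\end{lemma}

\begin{proof}
For any symmetric $P$ and $A$,
\begin{equation}\label{cov}
\mathrm{Cov}(x^*Px,x^*Ax)=N^{-2}\Big(2\Tr PA+\sum_i(N^2\E x_i^4-3)P_{ii}A_{ii}\Big),
\end{equation}
which gives~\eqref{q1}. We also have
\begin{equation}\label{taylor}
\big|\phi(q)^p-(1-g)^{-p}-p(1-g)^{-p-1}(q-g)\big|\le C\min\{(q-g)^2,|q-g|\}.
\end{equation}
Indeed, this is Taylor's formula if $q\le1-c_0/2$, and otherwise $q-g\ge c_0/2$. Taking expectations gives~\eqref{q2}.

Let $Z_i\deq A_{ii}x_i^2$ and write $q-g=J+W+V-\E V$, where
\[
J\deq\sum_{i\ne j}A_{ij}x_ix_j,\qquad W\deq\sum_iW_i,\qquad V\deq\sum_i(Z_i-1)_+,
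\]
and $W_i\deq\min\{Z_i,1\}-\E\min\{Z_i,1\}$. Both $\sum_i\E W_i^2$ and $\E V$ are at most $\sum_i\E Z_i^2\le\mu\Theta$. Burkholder's inequality gives $\|\sum_iD_i\|_4^2\le C\sum_i\|D_i\|_4^2$ for martingale differences $D_i$. We apply it once to $e^*x$, where $e$ is a unit vector, and twice to $J=2\sum_ix_i\sum_{j<i}A_{ij}x_j$. This yields
\begin{equation}\label{burkholder}
\|e^*x\|_4^2\le C\mu^{1/2}/N,\qquad\|J\|_4^2\le C\mu\Theta.
\end{equation}

By the spectral decomposition of $P$, it suffices to prove~\eqref{q3} for $P=ee^*$. The linear term in~\eqref{taylor} is handled by~\eqref{cov}. The right side of~\eqref{taylor} is at most $C(J^2+W^2+V+\E V)$. By~\eqref{burkholder}, $\E[(e^*x)^2J^2]\le C\mu^{3/2}\Theta/N$. Expanding the squares, and using independence and $|W_i|\le\min\{1,Z_i+\E Z_i\}$, we get
\begin{align*}
\E[(e^*x)^2W^2]&\le\frac1N\sum_i\E W_i^2+2\Big(\sum_i|e_i|\,\E|x_iW_i|\Big)^2+\sum_ie_i^2\,\E[x_i^2W_i^2]
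\le\frac{3\mu\Theta}N+\frac{2\mu}{N^2}\sum_ie_i^2A_{ii},\\
\E[(e^*x)^2V]&\le\frac{\E V}N+\sum_ie_i^2\,\E[x_i^2Z_i]\le\frac{\mu\Theta}N+\frac\mu{N^2}\sum_ie_i^2A_{ii}.
\end{align*}
This proves~\eqref{q3}.

If $q>1-c_0/2$, then $V>0$ or $J+W>c_0/2$. We have $\p(V>0)\le\sum_i\E\min\{Z_i,1\}^4$ and $\E W^4\le3\mu^2\Theta^2+16\sum_i\E\min\{Z_i,1\}^4$. Markov's inequality and~\eqref{burkholder} now give~\eqref{q4}.
\end{proof}

\section{Proof of Main Results}\label{sec:main}

The proofs are arranged as follows.
\begin{itemize}
\item Theorem~\ref{thm:rigidity} is reduced by interlacing to an estimate on the matrix $H$ in~\eqref{H} (Proposition~\ref{prop:key}).
\item For Theorems~\ref{thm:expansion} and~\ref{thm:phase}, we expand $L_k$ and bound $\theta_k$ (Proposition~\ref{prop:edge}), and then apply Theorem~\ref{thm:rigidity} to a truncation of $X$.
\item Theorem~\ref{thm:necessity} is proved by finding one large entry of $X$.
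\end{itemize}

\subsection{Proof of Theorem~\ref{thm:rigidity}}

\begin{proposition}\label{prop:key}
Let $R$ be deterministic and satisfy~\eqref{R conditions}, and suppose that its largest eigenvalue has multiplicity at least $k$. Then, for $K\ge1$,
\[
-K\theta\le\lambda_k(H)\le\lambda_1(H)\le K\theta
\]
outside an event whose probability is bounded by the right side of~\eqref{rigidity}.
\end{proposition}

The proof is given in Section~\ref{sec:location}.

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
By scaling we may take $\sigma_k=1$. We may also take $\Sigma$ invertible, by raising its zero eigenvalues slightly and using continuity. Let $\Sigma^{[k]}$ have the eigenvectors of $\Sigma$ and the eigenvalues $\sigma_\alpha^{[k]}$, and let $\caQ^{[k]}$ be the corresponding matrix~\eqref{model}. The matrix $X^*\Sigma X-X^*\Sigma^{[k]}X$ is positive semidefinite and has rank less than $k$. Weyl's inequalities therefore give
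\[
\lambda_k(\caQ^{[k]})\le\lambda_k\le\lambda_1(\caQ^{[k]}).
\]
The numbers $L_k$ and $\theta_k$ are the same for $\Sigma$ and $\Sigma^{[k]}$. The theorem follows from~\eqref{ostrowski} and Proposition~\ref{prop:key}, applied to $\Sigma^{[k]}$.
\end{proof}

From now on we split off the first $k$ terms of $f_k$:
\begin{equation}\label{split}
f_k(w)=\wt f(w)+\frac kN\frac{w\sigma_k}{w-\sigma_k},\qquad
\wt f(w)\deq w+\frac1N\sum_{\alpha>k}\frac{w\sigma_\alpha}{w-\sigma_\alpha}.
\end{equation}
The function $\wt f$ is convex on $(\sigma_{k+1},\infty)$.

\begin{proof}[Proof of Corollary~\ref{cor}]
The hypothesis gives $0\le\wt f'\le1$ on $[\sigma_k,\infty)$. Hence
\[
\wt f(\sigma_k)\le L_k\le f_k\big(\sigma_k(1+N^{-1/2})\big)\le\wt f(\sigma_k)+(2k+1)\sigma_kN^{-1/2},
\]
and the claim follows from Theorem~\ref{thm:rigidity} and~\eqref{theta range}.
\end{proof}

\subsection{Properties of $L_k$ and $\theta_k$}

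We now work under Assumption~\ref{assump} and write $\xi_\alpha\deq1-\sigma_\alpha$. If $b>1$, then $F'(1)=1-d_+/d$, and we extend $F$ from $[1,\infty)$ to a convex function $\wt F$ on $\R$ by
\[
\wt F(1-x)\deq F(1)-F'(1)x+\sum_{2\le j<b}\gamma_jx^j\qquad(x\ge0).
\]
Considering the two signs of $F'(1)$ separately, we see that
\begin{equation}\label{min F}
\min_{w\ge\sigma_k}\wt F(w)=L_+-\psi(\xi_k),
\end{equation}
and that the minimum is attained in $[\sigma_k,w_+]$. The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:joint}
For every fixed $n$, the vector $(\zeta_M,\xi_1/\kappa_0,\dots,\xi_n/\kappa_0)$ converges in distribution to $(\caN,\Gamma_1,\dots,\Gamma_n)$.
\end{lemma}

\begin{lemma}\label{lem:uniform}
Let $b>1$, and let $\epsilon_M\to0$ be a deterministic sequence with $w_+\le1+\epsilon_M$. Then $\wt f'(1)=F'(1)+\op(M^{-1/2}\kappa_0^{-1})$ and
\[
\sup_{\sigma_k\le w\le1+\epsilon_M}\big|\wt f(w)-\wt F(w)-M^{-1/2}\zeta_M\big|=\op(M^{-1/2}).
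\]
\end{lemma}

\begin{proposition}\label{prop:edge}
There is $c>0$ such that $\theta_k=\Op\big(M^{-1/2}(\delta+M^{-c})^{1/6}\big)$ and
\[
L_k=L_++M^{-1/2}\zeta_M-\psi(\xi_k)+\Op\big(\sqrt{\delta/M}\big)+\op(M^{-1/2}).
\]
\end{proposition}

\begin{proof}
By~\eqref{theta range}, the first claim follows once we show that
\begin{equation}\label{y1}
y_1^2/N=\Op(\delta+M^{-c}).
\end{equation}

\emph{Case 1: $d_\infty<d_+$.} For large $M$ we have $\delta=0$, $\psi=0$ and $F'(w_+)=0$, and $w_+$ tends to a limit larger than $1$. On a fixed neighborhood of this limit, $f_k-f_1$ and its derivative are $O(1/M)$, and $f_k''\ge c$ with probability tending to one. Chebyshev's inequality gives $f_k'(w_+)=\Op(M^{-1/2})$. By convexity, $w_k-w_+=\Op(M^{-1/2})$. Thus $y_1=\Op(1)$ and $L_k=f_1(w_+)+\Op(1/M)$, which proves both claims.

\emph{Case 2: $d_\infty\ge d_+$.} Here $b>1$. For each fixed $\epsilon>0$, $F'(1+\epsilon)$ has a positive limit, and $\wt f'(1+\epsilon)$ tends to this limit in probability. We can therefore choose $\epsilon_M\to0$ so slowly that $w_+\le1+\epsilon_M$ and $\p(\wt f'(1+\epsilon_M)>0)\to1$. With probability tending to one, the minima of $\wt f$ and $\wt F$ over $[\sigma_k,\infty)$ are then attained in $[\sigma_k,1+\epsilon_M]$. Lemma~\ref{lem:uniform} and~\eqref{min F} give
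\begin{equation}\label{min f}
\min_{w\ge\sigma_k}\wt f(w)=L_++M^{-1/2}\zeta_M-\psi(\xi_k)+\op(M^{-1/2}).
\end{equation}

By~\eqref{split}, the equation $f_k'(w_k)=0$ reads $\wt f'(w_k)=ky_1^2/N$. If $w_k\le1$, then $ky_1^2/N\le\wt f'(1)\le\delta+\op(M^{-1/2}\kappa_0^{-1})$. If $w_k>1$, then $y_1\le1/\xi_k=\Op(\kappa_0^{-1})$. Since $b>1$, this proves~\eqref{y1}.

Finally, $L_k=\wt f(w_k)+kw_ky_1/N$, while convexity gives $\wt f(w)\ge\wt f(w_k)-k\sigma_ky_1/N$ for all $w\ge\sigma_k$. Also $w_k\le C$, because $N\le My_1^2$. Hence $0\le L_k-\min_{w\ge\sigma_k}\wt f(w)\le Cy_1/N$, and the second claim follows from~\eqref{y1} and~\eqref{min f}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:expansion} and~\ref{thm:phase}}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
If $\mu$ is bounded, Theorem~\ref{thm:rigidity}, applied conditionally on $\Sigma$, gives $\lambda_k=L_k+\Op(\theta_k)$.

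In general, let $\wt x_{ia}\deq x_{ia}\lone(|x_{ia}|\le1)$. Then $\p(\wt X\ne X)\le C\tau(\sqrt N)\to0$. Integrating the tail gives $\E x_{ia}^2\lone(|x_{ia}|>1)\le2\tau(\sqrt N)N^{-2}$. Hence $\E\wt x_{ia}=o(N^{-2})$ and $N\Var\wt x_{ia}=1+o(N^{-1})$, uniformly in $i$ and $a$. The matrix $\wh X$ with entries
\[
\wh x_{ia}\deq(N\Var\wt x_{ia})^{-1/2}(\wt x_{ia}-\E\wt x_{ia})
\]
satisfies Definition~\ref{def:model}. Its parameters obey $\wh\mu\le C\log N$ and $\wh\tau(N^{1/10})\le16\,\tau(N^{1/10}/2)\to0$. Moreover $\sum_{i,a}\E(\wh x_{ia}-\wt x_{ia})^2=o(N^{-1})$, so the singular values of $\Sigma^{1/2}\wh X$ and $\Sigma^{1/2}X$ differ by $\op(N^{-1/2})$. We apply Theorem~\ref{thm:rigidity} to $\wh X$ with $K=M^\epsilon$, for small $\epsilon>0$. As $L_k\le C$, we obtain
\[
\lambda_k=L_k+\Op(M^\epsilon\theta_k)+\op(M^{-1/2}).
\]
All three bounds on $\caR_k$ now follow from Proposition~\ref{prop:edge}.
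\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
We combine~\eqref{expansion} with Lemma~\ref{lem:joint}. If $b\le1$, then $\delta=0$, so cases (2) and (3) require $b>1$. In cases (1) and (2) we have $\caR_k=\op(M^{-1/2})$. In all cases,
\begin{equation}\label{psi linear}
0\le\psi(\xi_k)\le\delta\xi_k,\qquad\psi(\xi_k)=\delta\xi_k+\Op(\kappa_0^2).
\end{equation}

(1) If $b\le3$, then $\delta\xi_k=\op(M^{-1/2})$. If $b>3$, the polynomial in~\eqref{zeta psi} attains its maximum over $[0,\infty)$ at a point not exceeding $\delta/(2\gamma_2)=o(\kappa_0)$. Hence $\psi(\xi_k)=\psi(\infty)$ with probability tending to one.

(2) If $b<3$, then $\kappa_0^2\ll M^{-1/2}$ and $\sqrt M\delta\kappa_0\to t$, and we use~\eqref{psi linear}. If $b\ge3$, then $\kappa_0^{-2}\psi(\kappa_0y)\to\Psi_t(y)$ locally uniformly in $y$. It remains to note that $\kappa_0^2=M^{-1/2}$ for $b=3$, while $\kappa_0^2\gg M^{-1/2}$ for $b>3$.

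(3) Here $\delta\kappa_0\gg\max\{M^{-1/2},\kappa_0^2\}$. By~\eqref{psi linear}, it suffices to show that $\caR_k=\op(\delta\kappa_0)$. Let $2c=\frac12-\frac1{b+1}$. Along those $M$ for which $\delta\le M^{-c}$, we have $\caR_k=\op(M^{-1/2})$. Along the others, $\delta\kappa_0\ge M^{-1/2+c}$, and we use $\caR_k=\Op(M^{-1/2+c/2})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:necessity}}

\begin{proof}
We adapt the classical argument of~\cite{BSY} to non-diagonal $\Sigma$. With probability tending to one, $\Tr\Sigma\ge2cM$ for a constant $c>0$. We condition on such a $\Sigma$. Since $\Sigma_{ii}\le1$, at least $cM$ indices $i$ satisfy $\Sigma_{ii}\ge c$. For a column $x$ and such an index, consider the event
\[
|x_i|>K',\qquad\sum_{j\ne i}x_j^2\le2/d_0.
\]
By Markov's inequality, its probability is at least $\frac12\p(|x_{11}|>K')$. If $K'$ is large enough, these events are disjoint for different $i$, and on each of them $\sqrt{\lambda_1}\ge\|\Sigma^{1/2}x\|\ge\sqrt c\,K'-\sqrt{2/d_0}>\sqrt K$. The columns are independent, so
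\[
\p(\lambda_1>K\mid\Sigma)\ge1-\exp\big(-\tfrac c2MN\,\p(|x_{11}|>K')\big).
\]
As~\eqref{tail} fails, there are $s_n\to\infty$ with $s_n^4\,\p(\sqrt N|x_{11}|>s_n)\ge c'>0$. Choose $M=M_n$ of order $s_n^2$ such that $K'\sqrt N\le s_n$. Along this sequence the right side stays away from zero. The last claim follows because each limit in Theorem~\ref{thm:phase} implies $\lambda_1-L_+\to0$ in probability, and $L_+$ is bounded.
\end{proof}

\section{Estimates on the Location of the Eigenvalues}\label{sec:location}

This section proves Proposition~\ref{prop:key}. We fix $\ve\deq1/(16k)$ and put $\ell\deq(\Tr R^3)^{-1/3}$. Then
\begin{equation}\label{ell}
N\ell\theta=1,\qquad\ell\|R\|\le1,\qquad\ell\le CN^{-1/3}.
\end{equation}
The last bound follows from H\"older's inequality, $Na_*^{-2}=\Tr R^2\le M^{1/3}\ell^{-2}$.

\subsection{Properties of the deterministic flow}

For $h\ge0$ we define
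\begin{equation}
m_j(h)\deq\frac1N\Tr(R^{-1}+h)^{-j},\qquad a(h)\deq\frac1{1-m_1(h)},\qquad u(h)\deq h+a(h)-a_*.
\end{equation}
The flow of Section~\ref{sec:flow} starts from $(R^{-1}+h)^{-1}$ and ends at the resolvent of $H$ at a point close to $u(h)$. By~\eqref{R conditions}, we have $m_1\le1-2c_0$, $m_2\le1$ and $1\le a\le a_*$. Also $m_2^2\le m_1m_3\le m_3$. Since $m_j'=-jm_{j+1}$,
\[
u'=1-a^2m_2,\qquad u''=2a^2m_3+2a^3m_2^2,\qquad u(0)=u'(0)=0.
\]
Thus $u''$ is positive and decreasing, and
\begin{equation}\label{u convex}
2m_3\le u''\le Cm_3,\qquad\tfrac12hu'(h)\le u(h)\le hu'(h).
\end{equation}

\begin{lemma}\label{lem:deterministic}
Let $h=S\ell$ with $S\ge1$, and put
\[
\rho\deq u'(h),\qquad\vartheta\deq N^{-2/3}m_3(h)^{1/3},\qquad\chi\deq N\vartheta^2/\rho.
\]
Then
\begin{gather}
\frac{\theta}{4\ell}\le\rho\le\frac{CS\theta}{\ell},\qquad m_3(h)\ge\frac{\theta}{8S^3\ell^2},\qquad\frac{S\theta}{8}\le u(h)\le CS^2\theta,\label{det1}\\
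\vartheta\le\theta,\qquad\vartheta/\rho\le CN^{-1/3},\qquad\chi\le S^{-2/3},\label{det2}\\
Nm_3(h)\,u(h)^3\rho^{-3}\ge k(1-C/S).\label{det3}
\end{gather}
\end{lemma}

\begin{proof}
By~\eqref{ell}, $m_3(0)=\theta/\ell^2$ and $(1+S)^{-3}m_3(0)\le m_3(h)\le m_3(0)$. Hence $\rho\ge u'(\ell)\ge2\ell m_3(\ell)\ge\theta/(4\ell)$ and $\rho\le Chm_3(0)$. Together with~\eqref{u convex}, this gives~\eqref{det1} and the first two bounds in~\eqref{det2}. We also have $\rho\ge2hm_3(h)$, so
\[
\chi^3=\frac{m_3(h)^2}{N\rho^2\cdot\rho}\le\frac{1}{4Nh^2}\cdot\frac{4\ell}{\theta}=S^{-2}.
\]

To prove~\eqref{det3}, let $r_1\ge r_2\ge\cdots$ be the eigenvalues of $R$, and consider the increasing function
\[
\Phi(s)\deq Ns^3m_3(s)=\sum_\alpha\Big(\frac{sr_\alpha}{1+sr_\alpha}\Big)^3.
\]
The left side of~\eqref{det3} equals $\Phi(h)\,(u(h)/(h\rho))^3$. If $\Phi(h)\ge8k$, we are done by~\eqref{u convex}. Suppose that $\Phi(h)<8k$. Since $\Phi(h)\ge S^3(1+hr_1)^{-3}$, we get $1+hr_1\ge cS$. As $r_1=\dots=r_k$, it follows that $\Phi(h)\ge k(1-C/S)$. Furthermore, $m_3(s)\le8k/(Ns^3)$ for $s\le h$, so
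\[
h\rho-u(h)=\int_0^hs\,u''(s)\,\dd s\le C\ell^2m_3(0)+C\int_\ell^h\frac{\dd s}{Ns^2}\le C\theta.
\]
Because $h\rho\ge S\theta/4$, we conclude that $u(h)/(h\rho)\ge1-C/S$.
\end{proof}

\subsection{Estimates along the random flow}\label{sec:flow}

For a positive definite $M\times M$ matrix $G$, we write
\begin{equation}\label{g notation}
g_j\deq\frac1N\Tr G^j,\qquad\bar a\deq\frac1{1-g_1},\qquad\eta\deq\frac{(\Tr G^3)^{1/3}}N,\qquad\omega\deq\frac{g_3}{Ng_2}.
\end{equation}
Note that $\omega\le\|G\|/N\le\eta$. If $g_1<1$, the \emph{update} of $G$ by a column $x$ is the positive definite matrix
\begin{equation}\label{update}
G^+\deq A+\phi(x^*Ax)\,Axx^*A,\qquad\text{where}\quad A\deq(G^{-1}+\bar a/N)^{-1}.
\end{equation}
We say that $x$ is \emph{accepted} if $x^*Ax\le1-c_0/2$. In that case the Sherman--Morrison formula gives
\begin{equation}\label{accepted}
(G^+)^{-1}=G^{-1}+\bar a/N-xx^*.
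\end{equation}

\begin{lemma}[Rank-one update lemma]\label{lem:update}
Let $G$ be deterministic with $g_1\le1-c_0$ and $\eta\le c_0$. Put $g_j^+\deq N^{-1}\Tr(G^+)^j$ and $z_j\deq g_j^+/g_j-1$. Then $G/2\le G^+\le CG$, and
\begin{align}
\E(g_1^+-g_1)&=O(\mu^2\eta^3),&\E(g_1^+-g_1)^2&\le C\mu\eta^4,\label{up1}\\
\E z_2&=\frac{\bar a^2g_2}N+O(\mu^2\eta\omega),&\E z_2^2&\le C\mu\omega^2,\label{up2}\\
\E z_3&=\frac{3\bar a^2g_2}N+\frac{\bar a^3g_2^3}{Ng_3}+O(\mu^2\eta^2),&\E z_3^2&\le C\mu\eta^2.\label{up3}
\end{align}
Moreover, for every $i$,
\begin{equation}\label{up4}
\E(G_{ii}^+)^2\le(1+C\mu^2\eta^2)\,G_{ii}^2.
\end{equation}
\end{lemma}

We prove the lemma in Section~\ref{sec:update}. Iterating it gives the following estimate.

\begin{proposition}\label{prop:flow}
Let $h=S\ell$ with $S\ge1$, and let $\rho=u'(h)$. Outside an event of probability at most
\[
C\mu^2\big(S^{-1/3}+N^{-1/5}\big)+C\tau(N^{1/10}),
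\]
there is a real number $U>\lambda_1(H)$ such that
\[
|U-u(h)|\le\theta,\qquad\Tr(U-H)^{-2}\le\frac{2N}\rho,\qquad\Tr(U-H)^{-3}\ge(1-4\ve)\frac{Nm_3(h)}{\rho^3}.
\]
\end{proposition}

\begin{proof}
We abbreviate $m_j=m_j(h)$ and $a=a(h)$, and use $\vartheta$ and $\chi$ from Lemma~\ref{lem:deterministic}. We may assume that $\mu^2S^{-1/3}\le1$, and hence that $\mu^2\sqrt\chi\le1$.

Let $G_0\deq(R^{-1}+h)^{-1}$, and let $G_{n+1}$ be the update of $G_n$ by the $(n+1)$-st column of $X$. Let $\mathcal F_n$ be generated by the first $n$ columns. The quantities~\eqref{g notation} for $G_n$ are denoted by $g_j(n)$, $\bar a(n)$, $\eta(n)$ and $\omega(n)$. We compare
\[
Y_n\deq\frac{m_2}{g_2(n)},\quad B_n\deq g_3(n)Y_n^3\qquad\text{with}\qquad
\rho_n\deq1-\frac nNa^2m_2,\quad\beta_n\deq m_3+\frac nNa^3m_2^3.
\]
Note that $Y_0=\rho_0$, $B_0=\beta_0$, $\rho_N=\rho$ and $m_3\le\beta_n\le Cm_3$. We stop the construction at the first time $T\le N$ at which one of the inequalities
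\begin{equation}\label{stopping}
|g_1(n)-m_1|\le c_0,\qquad|Y_n-\rho_n|\le\ve\rho,\qquad|B_n-\beta_n|\le\ve m_3
\end{equation}
fails, and we set $T=\infty$ if there is no such time. Write $T'\deq\min\{T,N\}$. For $n<T'$ we have $g_1(n)\le1-c_0$ and
\begin{equation}\label{apriori}
g_2(n)\asymp\frac{m_2}{\rho_n},\qquad g_3(n)\asymp\frac{m_3}{\rho_n^3},\qquad\eta(n)\asymp\eta_n\deq\frac{\vartheta}{\rho_n}\le CN^{-1/3}.
\end{equation}
So Lemma~\ref{lem:update} applies conditionally on $\mathcal F_n$. Below, all one-step estimates are for $n<T'$, and~\eqref{doob} is applied to increments multiplied by $\lone(n<T')$.

For $j<n\le N$ we have $\rho_j\ge\max\{\rho_n,(n-j)/N\}$. Comparison with an integral gives, for fixed $p>1$,
\begin{equation}\label{sums}
\sum_{j<n}\rho_j^{-p}\le CN\rho_n^{1-p},\qquad\text{and in particular}\qquad\sum_{n<N}\eta_n^2\le C\chi.
\end{equation}

\emph{Step 1: the first trace.} By~\eqref{up1}, \eqref{doob}, \eqref{sums} and $N\vartheta^2=\chi\rho\le\rho_n$,
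\[
\E\max_{j\le\min\{n,T'\}}|g_1(j)-m_1|\le C\mu^2\Big(\frac{N\vartheta^3}{\rho_n^2}+\frac{\sqrt N\vartheta^2}{\rho_n^{3/2}}\Big)\le C\mu^2\frac{\sqrt{\chi\rho}\;\vartheta}{\rho_n^{3/2}}.
\]
We use this at $n=N$, and we also average it over $n<N$ by means of~\eqref{sums}. With $\Xi\deq N^{-1}\sum_{n<T'}|\bar a(n)-a|$, the result is
\begin{equation}\label{step1}
\E\max_{n\le T'}|g_1(n)-m_1|\le C\mu^2\sqrt\chi,\qquad\E\,\Xi\le C\mu^2\sqrt\chi\,\vartheta.
\end{equation}

\emph{Step 2: the second trace.} We claim that
\begin{equation}\label{omega}
\rho_n\omega(n)\le C\rho\,\eta_n.
\end{equation}
If $\rho\ge1/2$, this follows from $\omega\le\eta$. Otherwise $m_2\ge1/(2a_*^2)$, and~\eqref{apriori} gives $\rho_n\omega(n)\le Cm_3/(N\rho_n)=C\chi\rho\,\eta_n$.

By Lemma~\ref{lem:update}, $z_2$ and $z_3$ lie in $[-7/8,C]$. Hence $Y_{n+1}=Y_n/(1+z_2)=Y_n(1-z_2+O(z_2^2))$. From~\eqref{up2} and~\eqref{omega},
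\[
\E_n(Y_{n+1}-Y_n)=-\frac{\bar a(n)^2m_2}N+O(\mu^2\rho\,\eta_n^2),\qquad\Var_nY_{n+1}\le C\mu\rho^2\eta_n^2.
\]
Apply~\eqref{doob} to $Y_{n+1}-Y_n+\bar a(n)^2m_2/N$. Replacing $\bar a(n)$ by $a$ changes the partial sums by at most $C\,\Xi$. Since $\vartheta\le C\rho$, we obtain
\begin{equation}\label{step2}
\E\max_{n\le T'}|Y_n-\rho_n|\le C\mu^2\sqrt\chi\,\rho.
\end{equation}

\emph{Step 3: the third trace.} We have
\[
B_{n+1}=B_n(1+z_3)(1+z_2)^{-3}=B_n\big(1+z_3-3z_2+O(z_2^2+z_3^2)\big).
\]
The terms $3\bar a^2g_2/N$ from~\eqref{up2} and~\eqref{up3} cancel, and $B_ng_2(n)^3/g_3(n)=m_2^3$. Therefore
\[
\E_n(B_{n+1}-B_n)=\frac{\bar a(n)^3m_2^3}N+O(\mu^2m_3\eta_n^2),\qquad\Var_nB_{n+1}\le C\mu m_3^2\eta_n^2.
\]
Arguing as in Step 2, and using $m_2^3\le m_3$, we get
\begin{equation}\label{step3}
\E\max_{n\le T'}|B_n-\beta_n|\le C\mu^2\sqrt\chi\,m_3.
\end{equation}
By~\eqref{step1}, \eqref{step2}, \eqref{step3} and Markov's inequality,
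\begin{equation}\label{no stop}
\p(T\le N)+\p(\Xi>\theta)\le C\mu^2\sqrt\chi\le C\mu^2S^{-1/3}.
\end{equation}

\emph{Step 4: all columns are accepted.} Initially $\sum_i(G_0)_{ii}^2\le Nm_2\le N$. Iterating~\eqref{up4}, and using~\eqref{sums} and $\mu^2\chi\le1$, we find
\begin{equation}\label{diag}
\E\Big[\lone(n<T')\sum_i(G_n)_{ii}^2\Big]\le CN.
\end{equation}
For $n<T'$, the matrix $A$ in the update of $G_n$ satisfies $A_{ii}\le(G_n)_{ii}\le N\eta(n)\le CN^{2/3}$. For $0<y\le CN^{2/3}$,
\[
\E\min\{yx_{ia}^2,1\}^4=\int_0^14s^3\,\p(yx_{ia}^2>s)\,\dd s
\le\frac{y^2}{N^2}\int_0^14s\,\tau\big(\sqrt{Ns/y}\big)\,\dd s
\le\frac{2y^2}{N^2}\big(\tau(N^{1/10})+\mu N^{-1/5}\big),
\]
where we split the integral at $s=N^{-1/10}$. Also $N^{-2}\Tr A^2\le g_2(n)/N\le\eta(n)$. We sum~\eqref{q4} over $n<T'$ and use~\eqref{sums} and~\eqref{diag}. The probability that one of the first $T'$ columns is not accepted is thus at most $C\mu^2\chi+C\tau(N^{1/10})+C\mu N^{-1/5}$.

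\emph{Step 5: conclusion.} By~\eqref{no stop} and Step 4, we may suppose that $T=\infty$, that $\Xi\le\theta$, and that every column is accepted. Then~\eqref{accepted} gives
\[
G_N^{-1}=R^{-1}+h+\frac1N\sum_{n<N}\bar a(n)-XX^*=U-H,\qquad U\deq h-a_*+\frac1N\sum_{n<N}\bar a(n).
\]
Since $G_N>0$, we have $U>\lambda_1(H)$. Moreover $|U-u(h)|\le\Xi\le\theta$. The bounds on $\Tr G_N^2=Nm_2/Y_N$ and $\Tr G_N^3=NB_N/Y_N^3$ follow from~\eqref{stopping} at $n=N$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

\begin{proof}
Let $S$ be larger than a suitable constant. We apply Proposition~\ref{prop:flow} at $h_0=\sqrt S\,\ell$ and at $h=S\ell$, and work on the event where both conclusions hold. The first application, the convexity of $u$ and~\eqref{det1} give
\begin{equation}\label{upper}
\lambda_1(H)\le u(h_0)+\theta\le S^{-1/2}u(h)+\theta\le CS^{3/2}\theta.
\end{equation}
Let $U$ and $G=(U-H)^{-1}$ come from the second application. As $\theta\le8u(h)/S$, we have $U>0$ and
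\[
\|G\|^{-1}=U-\lambda_1(H)\ge\big(1-S^{-1/2}-16S^{-1}\big)u(h)\ge(1-\ve)u(h).
\]
Combining this with~\eqref{det3}, we get
\[
\Tr G^3\ge(1-4\ve)(1-\ve)\frac{k}{u(h)^3}\ge(1-8\ve)k\|G\|^3=\Big(k-\frac12\Big)\|G\|^3.
\]
So the $k-1$ largest eigenvalues of $G$ leave out a fixed fraction of $\Tr G^3$:
\[
\frac1{2k}\Tr G^3\le\sum_{j\ge k}\lambda_j(G)^3\le\lambda_k(G)\Tr G^2.
\]
By Proposition~\ref{prop:flow} and~\eqref{det1}, it follows that
\begin{equation}\label{lower}
-\lambda_k(H)\le U-\lambda_k(H)=\frac1{\lambda_k(G)}\le\frac{C\rho^2}{m_3(h)}\le CS^5\theta.
\end{equation}
The event on which~\eqref{upper} or~\eqref{lower} fails has probability at most $C\mu^2(S^{-1/6}+N^{-1/5})+C\tau(N^{1/10})$. For large $K$ we take $S=(K/C)^{1/5}$. For bounded $K$ the claim is trivial.
\end{proof}

\section{Rank-one update lemma}\label{sec:update}

It remains to prove Lemma~\ref{lem:update}.

\subsection{Preliminaries}

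Put $\Lambda\deq N\eta\ge\|G\|$, $q_j\deq x^*A^jx$, $e_j\deq q_j-g_j$ and $\phi\deq\phi(q_1)$. The sequences $(g_j)$ and $(q_j)$ are moments of positive measures on $[0,\Lambda]$, so they are log-convex. Since $g_1\le1$, for $i,j\ge1$ we have
\begin{equation}\label{logconvex}
g_ig_j\le g_{i+j-1},\qquad g_{j+1}\le\Lambda g_j,\qquad g_2\le\Lambda.
\end{equation}
The same inequalities hold for $(q_j)$ whenever $\phi\ne0$. Recall also that $g_3=\Lambda^3/N$.

As $\bar a\eta\le1$, we have $G/2\le A\le G$. Together with $Axx^*A\le q_1A$, this gives $G/2\le G^+\le CG$. Expanding $A=G(1+\bar aG/N)^{-1}$ yields
\begin{equation}\label{trace A}
\Tr A^j=\Tr G^j-j\bar ag_{j+1}+O(g_{j+2}/N).
\end{equation}
In particular, $N^{-1}\Tr A^j=g_j+O(g_{j+1}/N)$.

We now apply Lemma~\ref{lem:quadratic} with $P=A^j$. Here $\Theta\le g_2/N$, and $(A^j)_{ii}A_{ii}\le(A^{j+1})_{ii}$, again by log-convexity. With~\eqref{logconvex} and~\eqref{trace A}, we obtain for $1\le p\le3$ and $1\le j\le4$ that
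\begin{equation}\label{moments}
\E\phi^p=\bar a^p+O\Big(\frac{\mu g_2}N\Big),\quad\E[\phi^pe_j]=O\Big(\frac{\mu^2g_{j+1}}N\Big),\quad
\E e_j^2\le\frac{C\mu g_{2j}}N,\quad\E q_j^2\le3\mu g_j^2.
\end{equation}

Let $\Delta_j\deq\Tr(G^+)^j-\Tr G^j$. By~\eqref{update} and~\eqref{trace A},
\begin{align*}
\Delta_1&=\phi q_2-\bar ag_2+O(g_3/N),\\
\Delta_2&=2(\phi q_3-\bar ag_3)+\phi^2q_2^2+O(g_4/N),\\
\Delta_3&=3(\phi q_4-\bar ag_4)+3\phi^2q_2q_3+\phi^3q_2^3+O(g_5/N).
\end{align*}
By~\eqref{moments} and~\eqref{logconvex}, the leading differences satisfy
\begin{equation}\label{leading}
\E(\phi q_j-\bar ag_j)=O(\mu^2g_{j+1}/N).
\end{equation}

\subsection{Estimates on the traces}

\begin{proof}[Proof of~\eqref{up1}]
By~\eqref{leading}, $\E\Delta_1=O(\mu^2g_3/N)=O(\mu^2N\eta^3)$. Next, write $\phi q_2-\bar ag_2=\phi e_2+(\phi-\bar a)g_2$. We have $|\phi-\bar a|\le C|e_1|$, also when $\phi=0$, since then $e_1\ge c_0/2$. Hence
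\[
\E\Delta_1^2\le C\mu\,\frac{g_4+g_2^3}N+\frac{Cg_3^2}{N^2}\le\frac{C\mu g_4}N\le C\mu N^2\eta^4.
\]
Since $g_1^+-g_1=\Delta_1/N$, this proves~\eqref{up1}.
\end{proof}

\begin{proof}[Proof of~\eqref{up2}]
From $q_2^2=g_2^2+2g_2e_2+e_2^2$ and~\eqref{moments},
\[
\E[\phi^2q_2^2]=\bar a^2g_2^2+O\big(\mu^2(g_2^3+g_2g_3+g_4)/N\big).
\]
With~\eqref{leading} and~\eqref{logconvex}, this gives $\E\Delta_2=\bar a^2g_2^2+O(\mu^2\eta g_3)$. When $\phi\ne0$ we have $q_2^2\le q_3$. Hence $|\Delta_2|\le C(q_3+g_3)$, and so $\E\Delta_2^2\le C\mu g_3^2$. Now use $z_2=\Delta_2/(Ng_2)$.
\end{proof}

\begin{proof}[Proof of~\eqref{up3}]
We use the identities
\[
q_2q_3=g_2g_3+g_2e_3+g_3e_2+e_2e_3,\qquad q_2^3=g_2^3+3g_2^2e_2+(q_2+2g_2)e_2^2.
\]
When $\phi\ne0$ we have $q_2+2g_2\le3\Lambda$. Thus~\eqref{moments} gives
\begin{align*}
\E[\phi^2q_2q_3]&=\bar a^2g_2g_3+O\big(\mu^2(g_2^2g_3+g_2g_4+g_3^2+\sqrt{g_4g_6})/N\big),\\
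\E[\phi^3q_2^3]&=\bar a^3g_2^3+O\big(\mu^2(g_2^4+g_2^2g_3+\Lambda g_4)/N\big).
\end{align*}
By~\eqref{logconvex}, $g_5$ and each term in the inner parentheses are at most $\Lambda^2g_3$. Therefore
\[
\E\Delta_3=3\bar a^2g_2g_3+\bar a^3g_2^3+O(\mu^2\eta^2Ng_3).
\]
When $\phi\ne0$ we have $q_2^3\le q_2q_3\le q_4$. Hence $|\Delta_3|\le C(q_4+g_4)$, and so $\E\Delta_3^2\le C\mu g_4^2\le C\mu(\eta Ng_3)^2$. Now use $z_3=\Delta_3/(Ng_3)$.
\end{proof}

\subsection{Estimates on the diagonal entries}

\begin{proof}[Proof of~\eqref{up4}]
Write $(Ax)_i^2=x^*Px$, where $P\ge0$ has rank one and $\Tr P=(A^2)_{ii}\le\Lambda G_{ii}$. Since $G-A=\bar aGA/N$,
\[
G_{ii}^+-G_{ii}=\phi\,x^*Px-\frac{\bar a}N(GA)_{ii},\qquad\Tr P\le(GA)_{ii}\le\Lambda G_{ii}.
\]
In~\eqref{q3} we have $(1-N^{-1}\Tr A)^{-1}\le\bar a$, and the error term is at most $C\mu^2\Lambda N^{-2}\Tr P$. It follows that $\E(G_{ii}^+-G_{ii})\le C\mu^2\eta^2G_{ii}$. By~\eqref{q1}, $\E(G_{ii}^+-G_{ii})^2\le C\mu\eta^2G_{ii}^2$. These two bounds give~\eqref{up4}, and Lemma~\ref{lem:update} is proved.
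\end{proof}

\appendix
\section{Estimates for i.i.d.\ populations}\label{app}

The asymptotic independence of sums and extremes is classical. We include a proof because our summands depend on $M$.

\begin{proof}[Proof of Lemma~\ref{lem:joint}]
We have $\zeta_M=M^{-1/2}\sum_\alpha\varphi_M(\sigma_\alpha)$, where $\varphi_M(t)$ is $d^{-1}w_+t/(w_+-t)$ minus its mean under $\nu$. The functions $\varphi_M$ converge pointwise on $[0,1)$. They are uniformly bounded if $b\le1$, and bounded by $C/(1-t)\in L^2(\nu)$ if $b>1$. By dominated convergence, for $s\in\R$,
\[
\int e^{\ii s\varphi_M/\sqrt M}\,\dd\nu=1-\frac{s^2v^2}{2M}+o(M^{-1}).
\]
Let $\pi\ge0$ be a continuous function with compact support in $(0,\infty)$. On the support of $t\mapsto\pi((1-t)/\kappa_0)$ we have $\varphi_M/\sqrt M\to0$ uniformly. By~\eqref{nu tail},
\[
\int e^{\ii s\varphi_M(t)/\sqrt M}\big(1-e^{-\pi((1-t)/\kappa_0)}\big)\,\dd\nu(t)=\frac1M\int_0^\infty(1-e^{-\pi(x)})\,c_\nu x^b\,\dd x+o(M^{-1}).
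\]
Subtracting the two identities and taking the $M$-th power gives
\[
\E\exp\Big(\ii s\zeta_M-\sum_\alpha\pi(\xi_\alpha/\kappa_0)\Big)\to\exp\Big(-\frac{s^2v^2}2-\int_0^\infty(1-e^{-\pi(x)})\,c_\nu x^b\,\dd x\Big).
\]
So $\zeta_M$ and the point process $(\xi_\alpha/\kappa_0)$ on $(0,\infty)$ converge jointly to the stated independent limits. No point escapes to the origin, since $\p(\xi_1\le\epsilon\kappa_0)\le C\epsilon^{b+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
By~\eqref{nu tail}, for $0\le p<b$ and $0<s\le1$,
\begin{equation}\label{nu moments}
\int_{[1-s,1]}(1-t)^{-1-p}\,\dd\nu(t)\le C_p\,s^{b-p}.
\end{equation}
Fix $p\in(\frac{b+1}2,b)$ and let $p'\deq\min\{p,2\}>1$. Then $(M\kappa_0)^{-1}=\kappa_0^b\le\kappa_0^p=o(M^{-1/2})$.

\emph{The range $w\ge1$.} Here $0\le f_1(w)-\wt f(w)\le k/(N\xi_1)=\Op(\kappa_0^b)$. For $x>0$, the variable $f_1'(1+x)$ has mean $F'(1+x)$. By~\eqref{nu moments}, its variance is at most
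\[
\frac CM\int\frac{\dd\nu(t)}{(1+x-t)^4}\le\frac{Cx^{p'-3}}M.
\]
Hence $\E\int_0^{\epsilon_M}|(f_1-F)'(1+x)|\,\dd x\le CM^{-1/2}\epsilon_M^{(p'-1)/2}$. Since $(f_1-F)(w_+)=M^{-1/2}\zeta_M$, the uniform estimate holds on $[1,1+\epsilon_M]$.

\emph{The range $w=1-x$, $0\le x\le\xi_k$.} Let $\wh\gamma_j\deq N^{-1}\sum_{\alpha>k}\sigma_\alpha^2\xi_\alpha^{-j-1}$ and $n\deq\lceil b\rceil$. We use $wt/(w-t)=t+t^2/(w-t)$ and $F'(1)=1-\gamma_1$, and expand $(\xi_\alpha-x)^{-1}$ in powers of $x$. This gives
\begin{equation}\label{left expansion}
(\wt f-\wt F)(1-x)-(\wt f-\wt F)(1)=\sum_{1\le j<b}(\wh\gamma_j-\gamma_j)x^j+\frac1N\sum_{\alpha>k}\frac{\sigma_\alpha^2\,x^n}{\xi_\alpha^n(\xi_\alpha-x)}.
\end{equation}
By Lemma~\ref{lem:joint} and~\eqref{nu moments}, the last term is at most
\[
\Big(1-\frac{\xi_k}{\xi_{k+1}}\Big)^{-1}\frac{\xi_k^p}N\sum_\alpha\xi_\alpha^{-1-p}=\Op(\kappa_0^p).
\]
It remains to show that
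\begin{equation}\label{coefficients}
\kappa_0^j(\wh\gamma_j-\gamma_j)=\op(M^{-1/2})\qquad(1\le j<b).
\end{equation}
This controls the first sum in~\eqref{left expansion}, and for $j=1$ it is the claim about $\wt f'(1)=1-\wh\gamma_1$.

Restoring the terms $\alpha\le k$ changes $\kappa_0^j\wh\gamma_j$ by $\Op(\kappa_0^b)$. Fix $\epsilon\in(0,1)$. Outside an event of probability $C\epsilon^{b+1}$, we may then insert the factor $\lone(\xi_\alpha>\epsilon\kappa_0)$ in every term. The resulting sum of i.i.d.\ variables has mean $\kappa_0^j\gamma_j+O(\kappa_0^b)$, by~\eqref{nu moments}. Its variance is at most
\[
\frac CM\int_{1-t>\epsilon\kappa_0}\frac{\kappa_0^{2j}\,\dd\nu(t)}{(1-t)^{2j+2}}\le\frac{C_\epsilon\kappa_0^{p'-1}}M\int\frac{\dd\nu(t)}{(1-t)^{1+p'}}=o(M^{-1}).
\]
As $\epsilon$ is arbitrary, this proves~\eqref{coefficients}.
\end{proof}

\end{document}
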